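# The complexity of D-stability, potential stability and Hopf bifurcation in reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of four long-studied questions about the stability of networks. Recognizing D-stable matrices is complete for the universal theory of the reals. Three other problems are complete for the existential theory of the reals: whether a sign pattern contains a stable matrix, whether a zero pattern does, and whether a reaction network admits a Hopf bifurcation. Unless P = NP, none of these properties has an efficiently checkable necessary and sufficient condition.

## 1. Introduction

A real matrix is *Hurwitz* if all its eigenvalues have negative real part. Angeli, Banaji and Pantea [1] sought combinatorial criteria deciding whether a structured family of Jacobians lets a pair of eigenvalues cross the imaginary axis. Their model was the zero-eigenvalue problem for sign patterns, which has a complete polynomial-time solution [2]. For a matrix $A$ and a sign pattern $\mathcal B$, their questions are:

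- **(H1)** Is every $AB$ with $B\in\mathcal B$ free of nonzero imaginary eigenvalues?
- **(H2)** Do the nonreal eigenvalues of every such $AB$ lie in the closed right half-plane?

They obtained sufficient conditions. We determine the complexity of these questions and of the classical stability problems behind them.

### Previous results

**D-stability.** A matrix $A$ is *D-stable* if $DA$ is Hurwitz for every positive diagonal $D$. The problem of characterizing these matrices goes back to Arrow and McManus in 1958 [3]. Explicit criteria are known only in small orders; see the survey [4]. Chen, Fan and Yu [5] expressed the property through a structured singular value and suggested that it may be intractable. Kushel and Pavani [6] argued that it is numerically tractable.

**Sign patterns.** A sign pattern is *potentially stable* if it contains a Hurwitz matrix, and *potentially nilpotent* if it contains a nilpotent matrix. It is *spectrally arbitrary* if it realizes every monic real characteristic polynomial of its order. Characterizing potential stability has been a problem since the 1960s [7]. Small orders, special families and sufficient conditions are surveyed in [8].

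**Zero patterns.** A zero pattern is *stable* if some Hurwitz matrix vanishes at the prescribed positions. Belabbas [9] gave a necessary and a sufficient graph condition. Poças, Ramos and Pequito [10] recently placed the first in RP and proved the second NP-complete. They state the complexity of stability itself as open.

**Reaction networks.** Sufficient structural conditions for instability and oscillation are given in [11, 12]. Detecting one type of unstable motif, an autocatalytic core, is NP-complete [13].

To my knowledge, none of the four problems was known to be NP-hard or coNP-hard. Among neighbouring problems, interval stability is coNP-hard [14], and Liu [15] recently proved static output feedback stabilization $\exists\mathbb R$-complete.

### New results

The class $\exists\mathbb R\supseteq\mathrm{NP}$ consists of the problems reducible in polynomial time to real solvability of systems of polynomial equations and inequalities. Their complements form $\forall\mathbb R$.

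**Theorem 1.** *D-stability is $\forall\mathbb R$-complete, even for integer matrices whose entries are written in unary.*

**Theorem 2.** *It is $\exists\mathbb R$-hard to distinguish spectrally arbitrary sign patterns from those in which every characteristic polynomial has a negative coefficient. In particular, potential stability and potential nilpotence are $\exists\mathbb R$-complete, and spectral arbitrariness is $\exists\mathbb R$-hard.*

**Theorem 3.** *Stability of zero patterns is $\exists\mathbb R$-complete.*

A reaction network is *fully open* if every species has an inflow and an outflow. Under *general kinetics*, each rate depends only on its reactants and vanishes when one is absent. On the positive orthant it is smooth and has positive partial derivatives with respect to its reactants.

Let $\Gamma$ be the stoichiometric matrix of the non-flow reactions. The Jacobians of a fully open network have the form
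$$\Gamma B-\operatorname{diag}(\delta),\qquad \delta>0, \tag{1}$$
where $B_{jk}>0$ if species $k$ is a reactant of reaction $j$, and $B_{jk}=0$ otherwise. The network *admits a supercritical Hopf bifurcation* if, in some one-parameter family of general kinetics, a stable positive equilibrium undergoes a nondegenerate Hopf bifurcation that creates a stable periodic orbit.

**Theorem 4.** *Deciding whether a fully open network admits a supercritical Hopf bifurcation is $\exists\mathbb R$-complete. More precisely, it is $\exists\mathbb R$-hard to distinguish case (a) from case (b):*

*(a) The network admits a supercritical Hopf bifurcation. Moreover, for some positive diagonal $D$ and $D'$, the matrix $\Gamma D$ has the eigenvalue $\mathrm i$, and $\Gamma D'$ has a nonreal eigenvalue with positive real part.*

*(b) Every Jacobian (1) is Hurwitz, and $\Gamma$ is D-stable.*

*This holds for networks in which $\Gamma$ is square, each reaction has at most two reactant species, no species occurs on both sides of a reaction, and no Jacobian has an eigenvalue in $[0,\infty)$.*

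The last condition shows that the hardness does not come from the zero-eigenvalue problem.

**Corollary 5.** *(H1) and (H2) are $\forall\mathbb R$-complete. For mass-action networks with free rate constants, it is $\exists\mathbb R$-complete to decide whether some positive equilibrium has a nonzero imaginary eigenvalue. The same holds for an eigenvalue with positive real part.*

These results rule out more than fast algorithms. Unless NP = coNP, no system of polynomial-size, efficiently verifiable certificates covers all D-stable matrices or all networks without Hopf bifurcation. Unless NP = $\exists\mathbb R$, neither potential stability nor the capacity for Hopf bifurcation is equivalent to containing a motif from an efficiently recognizable list, even an infinite list.

Theorem 4 has three limitations. Stoichiometric coefficients are written in binary. Case (b) concerns equilibria and does not exclude distant periodic orbits. The subclass of fully reversible networks is not settled here.

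## 2. Quoted results

**(T1) ETR-INV** [16]. It is $\exists\mathbb R$-complete to decide whether a system of equations $x_j+x_k=x_l$ and $x_jx_k=1$ has a solution in $[\frac12,2]^n$.

**(T2) Simple stretchability** [17]. Given signs $\chi(i,j,k)$ for all $i<j<k$, it is $\exists\mathbb R$-complete to decide whether there are lines $\ell_i$ of strictly increasing slopes with the following property: $\ell_j$ passes strictly above $\ell_i\cap\ell_k$ when $\chi=+$, and strictly below when $\chi=-$.

**(T3) Gap bound** (a consequence of [18]). If a system of rational quadratic equations has no solution in $[-2,2]^n$, then at every point of that box some equation has error at least $2^{-2^K}$. Here $K$ is a fixed polynomial in the input length.

**(T4)** [19]. A polynomial with positive coefficients satisfying $H_k^2\ge4H_{k-1}H_{k+1}$ for all $k$ has only negative real roots.

**(T5) Hermite–Biehler** [20]. If a real polynomial $\sum H_ks^k$ has all its roots in the open left half-plane, then $\sum H_{2k}t^k$ has only negative real roots.

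The membership claims are routine. One quantifies over the matrix entries and either an eigenpair or a Lyapunov certificate. Indeed, $X$ is Hurwitz exactly when $X^TP+PX=-I-MM^T$ and $P=I+LL^T$ for some real $L,M$. Membership for networks is discussed in Section 7. The remaining work is to prove hardness.

## 3. D-stability

*Proof of Theorem 1.* Start from an ETR-INV instance. For positive $x$, the condition $x\ge\frac12$ is equivalent to the existence of positive $t,t'$ with $tt'=1$ and $t+t'=4x$. Apply this to each variable and to its reciprocal. We obtain an equivalent system in *positive* unknowns $x_j$, consisting of homogeneous linear equations and inversions $x_jx_k=1$.

Introduce two coordinates $(p_r,q_r)$ for each variable and each inversion $r$. Let $w$ be the vector of all these coordinates. Let $Cw=0$ be the following integer linear system:

- $p_j=p_1$ for each variable $x_j$;
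- $\sum\lambda_jq_j=0$ for each linear equation $\sum\lambda_jx_j=0$;
- $p_e=p_1+q_j$ and $q_e=q_k-p_1$ for each inversion $e$ of the form $x_jx_k=1$.

Let $\Omega$ be the skew-symmetric matrix sending each $(p_r,q_r)$ to $(q_r,-p_r)$, and put
$$A=\Omega-C^TC.$$
The entries of $A$ are polynomially bounded. We claim that $A$ fails to be D-stable exactly when some complex $w\neq0$ satisfies
$$Cw=0,\qquad q_r=\mathrm i\,t_rp_r\ \text{ with }t_r>0\text{ for every }r. \tag{2}$$

Suppose $DAw=\lambda w$ with $w\ne0$ and $\operatorname{Re}\lambda\ge0$. Then
$$-\|Cw\|^2=\operatorname{Re}(w^*Aw)=(\operatorname{Re}\lambda)\,w^*D^{-1}w.$$
Hence $Cw=0$, $\operatorname{Re}\lambda=0$ and $D\Omega w=\lambda w$. Since $\Omega$ is invertible, $\lambda\ne0$. After conjugating if necessary, $\operatorname{Im}\lambda>0$, and (2) follows.

Conversely, given (2), give $D$ the entries $(1/t_r,t_r)$ on the pair $r$. Then $DAw=\mathrm iw$. This proves the claim.

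In (2), $p_1=0$ would force $w=0$, so we may take $p_1=1$. Write $x_j=t_j$, so that $q_j=\mathrm ix_j$. The linear constraints on $q$ are then the linear equations on $x$. The condition for an inversion $e$ reads
$$\mathrm ix_k-1=\mathrm it_e(1+\mathrm ix_j),$$
which says $t_e=x_k$ and $x_jx_k=1$. Thus (2) has a nonzero solution exactly when the instance is solvable. ∎

## 4. Sign patterns

### 4.1. Positive inner products

An *inner product system* consists of unknown vectors $u_\alpha,v_\beta\in\mathbb R^d$, a prescribed sign in $\{+,-,0\}$ for every coordinate, and a set $E$ of pairs $(\alpha,\beta)$. A solution must have the prescribed signs and satisfy $\langle u_\alpha,v_\beta\rangle>0$ for all $(\alpha,\beta)\in E$.

**Lemma 6.** *Solvability of inner product systems is $\exists\mathbb R$-hard.*

*Proof.* We adapt the familiar link between stretchability and sign rank (see [21]). For each line in (T2), take vectors $u_i$ and $u_i'$ with signs $(+,-,-)$ and $(-,+,+)$. After positive scaling,
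$$u_i=(1,-m_i,-c_i),\qquad u_i'=(-1,m_i',c_i').$$
Consider a new vector $v$ paired with $u_i$ and $u_j'$.

- With signs $(+,+,0)$, it exists exactly when $m_i<m_j'$.
- With signs $(-,-,0)$, it exists exactly when $m_j'<m_i$.
- With signs $(-,0,-)$, it exists exactly when $c_j'<c_i$.

Use such vectors to impose $m_i'<m_i<m_{i+1}'$ and $c_i'<c_i$.

Let $\ell_i$ be the line $y=m_ix+c_i$. A positive vector $v=(y,x,1)$ represents a point of the positive quadrant. Pairing it with $u_i$ forces the point above $\ell_i$, and pairing it with $u_i'$ forces it below $\ell_i$. For each triple with $\chi=+$, require a point above $\ell_i,\ell_k$ and below $\ell_j$. For $\chi=-$, require the reverse.

As a function of $x$, the line $\ell_j$ is a convex combination of $\ell_i,\ell_k$ plus a constant. The required point forces that constant to have sign $\chi$. So a solution gives lines as in (T2).

Conversely, take such lines. Translate them so that all crossings have $x>0$. Add a common affine function to make all slopes and intercepts positive. Choose the points near the crossings, and then choose $m_i',c_i'$ slightly below $m_i,c_i$. ∎

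### 4.2. Inner products as coefficients

Liu [15] also uses well-separated exponents to place products in a characteristic polynomial. That construction has prescribed numerical entries available, whereas a pattern has none.

Choose positive even integers $\xi_\alpha,\eta_\beta,\zeta_t$, one for each vector and each coordinate index $t$. Require that they satisfy no nontrivial integer linear relation whose coefficients have absolute sum at most $10$. A greedy choice gives integers of polynomial magnitude in polynomial time, because each new integer must avoid only polynomially many values. Let $R$ be $100$ times the largest.

Assign the exponent $R+\xi_\alpha+\zeta_t$ to each nonzero coordinate $u_{\alpha,t}$, and the exponent $R+\eta_\beta-\zeta_t$ to each nonzero coordinate $v_{\beta,t}$. Call the two sets of exponents $I$ and $J$. Use the coordinates as the coefficients of
$$a(s)=1+\sum_{i\in I}a_is^i,\qquad b(s)=1+\sum_{j\in J}b_js^j.$$
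For $e=(\alpha,\beta)$ put $k_e=2R+\xi_\alpha+\eta_\beta$. The absence of short relations gives
$$(ab)_{k_e}=\langle u_\alpha,v_\beta\rangle, \tag{3}$$
where the subscript denotes a coefficient.

### 4.3. The digraph

We identify matrices with weighted digraphs. Put $N=5R$ and $n=2N+1$. On the vertices $-N,\dots,N$, take:

- the *spine* $-N\to-N+1\to\dots\to N$;
- a return arc $N\to-N$ of weight $-\kappa$, and a loop at $-N$ of weight $-\nu$;
- arcs $-i-1\to0$ of weight $a_i$ for $i\in I$, and arcs $0\to j+1$ of weight $b_j$ for $j\in J$;
- some *bridges* $-p\to q$ with $1\le p,q\le N$, specified below.

The *span* of a bridge is the number $p+q-1$ of vertices it skips. Each span $1,\dots,n-2$ is available, and each span $2,\dots,n-3$ is available at least twice. Let $c_k$ be the total weight of the bridges of span $k$, and put $c(s)=\sum c_ks^k$.

If the spine weights are nonzero, a diagonal similarity makes them all $1$. Every cycle passes through $-N$, so no two cycles are disjoint. A path from $-N$ to $N$ either visits $0$ or uses exactly one bridge. The cycle expansion of the determinant therefore gives the characteristic polynomial
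$$F(s)=s^n+\nu s^{n-1}+\kappa\big(a(s)b(s)+c(s)\big). \tag{4}$$

### 4.4. Proof of Theorem 2

Prescribe positive spine weights, $\kappa,\nu>0$, and the given signs for $a_i,b_j$. Take one negative bridge of each span $k_e$, and one positive bridge of each of the spans $1$ and $n-2$. For every other span, take one bridge of each sign.

Add a vertex $*$ with a loop of weight $\mu>0$ and positive arcs $-1\to *\to0$. Apart from this loop, each new cycle follows the spine from $-N$ to $-1$. The characteristic polynomial becomes
$$P(s)=(s-\mu)F(s)+\lambda b(s), \tag{5}$$
where $\lambda$ is $\kappa$ times the product of the two new arc weights. Thus $\lambda$ is an arbitrary positive number.

**Suppose some $P$ has nonnegative coefficients.** Since $k_e>\deg b$, division in (5) gives
$$F_{k_e}=\sum_{j>k_e}P_j\,\mu^{j-k_e-1}>0.$$
As $c_{k_e}<0$, equations (3) and (4) give $\langle u_\alpha,v_\beta\rangle>0$. Hence the inner product system is solvable.

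**Suppose the system is solvable.** Let $h$ be any monic real polynomial of degree $n+1$. Choose $\mu$ so large that $h(\mu)>0$ and $(h(s)-h(\mu))/(s-\mu)$ has positive coefficients. Scale all $v_\beta$ down until $b$ is so close to $1$ that $\lambda=h(\mu)/b(\mu)$ is positive and
$$F=\frac{h-\lambda b}{s-\mu}$$
has positive coefficients. Set $\kappa=F_0$ and $\nu=F_{n-1}$. Then scale all $u_\alpha$ up until $\kappa(ab)_{k_e}>F_{k_e}$ for every $e$.

Put $c_k=F_k/\kappa-(ab)_k$ for $1\le k\le n-2$. This is negative at each $k_e$. It is positive at $k=1$ and $k=n-2$, where $(ab)_k=0$. At every other span, the two bridges can realize any real value. Thus $P=h$, and the pattern is spectrally arbitrary.

Hurwitz matrices and nilpotent matrices have characteristic polynomials with nonnegative coefficients. The remaining claims follow. ∎

## 5. Zero patterns

Signs can no longer be prescribed, so we make stability enforce them.

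**Padding.** Start with an inner product system. Add two pairs $e_0=(\alpha_0,\beta_0)$ and $e_1=(\alpha_1,\beta_1)$ of new vectors, nonzero only in the first coordinate. Make both signs positive for $e_0$ and both negative for $e_1$.

Next, for every pair $e=(\alpha,\beta)$, including these two, add a private *slack coordinate*. It is positive in $u_\alpha$, negative in $v_\beta$, and zero in all other vectors. These changes preserve solvability.

**Construction.** Apply Section 4.2 with four additional integers $\theta$ in the relation-free family. The nonzero coordinates fall into four classes $a^+,a^-,b^+,b^-$, according to their polynomial and intended sign. Give each class a *reference exponent* $\rho=R+\theta$ in its own polynomial.

For each coordinate exponent $r$, with class reference $\rho$, add the *helper exponent* $4R-(r+\rho)/2$ to the other polynomial. Write $w_r,w_\rho,y_r$ for the coefficients at the coordinate, reference and helper exponents. Put
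$$k_r^\pm=4R\pm(r-\rho)/2.$$

Let $i,j$ be the exponents of the first coordinates of $u_{\alpha_0},v_{\beta_0}$. Both are even, and $i+j=k_{e_0}$. Call $i$, $j$, all $k_e$ and all $k_r^\pm$ *critical*. We claim that (3) still holds and that
$$(ab)_i=a_i,\quad (ab)_j=b_j,\quad (ab)_{k_r^+}=w_ry_r,\quad (ab)_{k_r^-}=w_\rho y_r. \tag{6}$$

Every exponent of $a$ or $b$ is within $R/50$ of $0$, $R$ or $3R$. A product near $R$ therefore involves a constant term. A product near $2R$ involves two exponents near $R$, and is not critical if either is a reference.

A product near $4R$ involves an exponent $r''$ near $R$ and the helper of some $r'$, whose reference we call $\rho'$. It lands on $k_r^\pm$ exactly when
$$2r''-r'-\rho'=\pm(r-\rho).$$
This must be a formal identity in the relation-free integers. Reducing its coefficients modulo $2$ gives $r'=r$. Then $r''=r$ for the plus sign and $r''=\rho$ for the minus sign. The same argument shows that the helper exponents are distinct, as are the $k_r^\pm$. This proves the claim.

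Take the digraph of Section 4.3 for the enlarged sets $I,J$. Give it one bridge of each noncritical span and none of a critical span. Its arcs are the free entries of our zero pattern.

**Stability implies solvability.** A Hurwitz matrix is nonsingular, so all its spine weights are nonzero and (4) applies. The polynomial $H=F/\kappa$ has positive coefficients and $H_0=1$. For critical $k$ we have $H_k=(ab)_k$.

By (6), all coefficients in one class are nonzero and share the sign of their reference. Since $a_i=H_i$ and $b_j=H_j$, the classes $a^+$ and $b^+$ are positive.

By (T5), the numbers $H_{2k}$ are the elementary symmetric functions of some positive numbers. Hence $H_{i+j}\le H_iH_j$. By (3), the product of the two slack entries of $e_0$ equals $H_{i+j}-H_iH_j\le0$. So the class $b^-$ is negative.

Finally, the inner product for $e_1$ is positive while its slack term is negative. Its first term is therefore positive, which forces the class $a^-$ to be negative. All signs are as intended, and (3) shows that the system is solved.

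**Solvability implies stability.** Take a solution, scaled so that the first coordinates of $u_{\alpha_0}$ and $v_{\beta_0}$ equal $1$. Put $\varphi(k)=k(8R-k)$. Then
$$\varphi(k_r^+)=\varphi(k_r^-),\qquad \varphi(i)+\varphi(j)>13R^2>\varphi(k_e).$$
For large $T$, decrease each negative slack entry until the inner product for $e$ equals $T^{\varphi(k_e)-\varphi(i)-\varphi(j)}$. Call the resulting coordinates $\hat w_r$. They have finite nonzero limits as $T\to\infty$. Put $\hat w_\rho=\pm1$ according to the class.

For $0\le k\le n$, define $H_k=T^{\varphi(k)}$, with the exception
$$H_{k_r^+}=|\hat w_r|\,T^{\varphi(k_r^+)}.$$
Every ratio $H_k^2/(H_{k-1}H_{k+1})$ grows like $T^2$. By (T4), $H$ has only negative real roots for large $T$.

Set $w=H_i\hat w$ in $a$ and $w=H_j\hat w$ in $b$, and put $y_r=H_{k_r^-}/w_\rho$. By (3) and (6), $(ab)_k=H_k$ at every critical $k$. At the other spans put $c_k=H_k-(ab)_k$. With $\kappa=1/H_n$ and $\nu=H_{n-1}/H_n$, equation (4) gives $F=H/H_n$. This proves Theorem 3. ∎

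## 6. A circuit with a strict threshold

A *circuit* is a recursion
$$v_0=1,\qquad v_j=z_j\sum_{k<j}L_{jk}v_k\quad(1\le j\le m)$$
with rational $L_{jk}$, together with an output that is a rational linear form in $v$. The $z_j$ are independent complex parameters, called *gates*.

**Lemma 7.** *From an ETR-INV instance one can construct in polynomial time a circuit with gates $g_1,\dots,g_N$ and output $\Psi$ such that:*

- *if the instance is solvable, then $\Psi$ is real and positive for some $g_j=1/(1+\mathrm i\tau_j)$ with $\tau_j>0$;*
- *otherwise, $\operatorname{Re}\Psi<0$ whenever all $|2g_j-1|\le1$.*

*Proof.* **Step 1: a very small variable.** Rewrite the instance over $[-2,2]$ using equations $x_l=x_j+x_k$, $x_l=x_jx_k$ and $x_l=c$, with $c\in\{\frac12,1\}$. The bound $x\ge\frac12$ is expressed as $x=\frac12+t^2$.

Take $K$ from (T3). Following the repeated-squaring device of [22], append the equations $w_0=\frac18$ and $w_{k+1}=w_k^2$ for $k<K$. Let $\operatorname{err}(x)$ be the largest equation error of the enlarged system.

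If the instance is unsolvable, then throughout the box
$$\operatorname{err}(x)>0,\qquad |w_K|\le32\operatorname{err}(x). \tag{7}$$
This is clear when $\operatorname{err}\ge\frac1{16}$. Otherwise, induction gives $|w_k|\le\frac14$ and $|w_k-8^{-2^k}|\le2\operatorname{err}$. By (T3), $8^{-2^K}\le\operatorname{err}$, and (7) follows.

**Step 2: a Hermitian form.** Let all gates have modulus $1$. Let $\iota$ be one gate applied to $v_0$. For each variable $x_j$, including the $w_k$, let each of $P_j,Q_j$ be a sum of two new gates applied to $v_0$. These sums range independently over the closed disc of radius $2$. Write $Q_*$ for the $Q_j$ belonging to $w_K$.

To *test* a pair of linear forms $(A,B)$, use a new gate $z$ and form the residual $z(A+B)-(A-B)$. It can be made zero exactly when $\operatorname{Re}(\bar AB)=0$. In general,
$$4|\operatorname{Re}(\bar AB)|\le|\text{residual}|\,\big(|A+B|+|A-B|\big).$$
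Test the pairs
$$(1,\iota),\quad(\iota,Q_j),\quad(1,P_j),\quad(1+\iota,\ P_j-Q_j).$$
For each equation $x_l=x_jx_k$, also test $(1+P_j,\ P_k-Q_l)$. For the other equations, use the residuals $Q_l-Q_j-Q_k$ and $Q_l-c$. Let $e(v)$ be the Euclidean norm of the vector of all residuals.

A solution gives $e=0$ and $Q_*\ne0$, on taking $\iota=\mathrm i$, $Q_j=x_j$ and $P_j=\mathrm ix_j$.

For arbitrary unit gates, put $x_j=\operatorname{Re}Q_j$. All tested forms are bounded by absolute constants. The first four tests give, in order and for some $\sigma=\pm1$,
$$\iota=\sigma\mathrm i+O(e),\quad Q_j=x_j+O(e),\quad \operatorname{Re}P_j=O(e),\quad P_j=\sigma\mathrm ix_j+O(e).$$
The product tests then give $x_jx_k-x_l=O(e)$. Hence $\operatorname{err}(x)=O(e)$, and all implied constants are absolute.

By (7), there is an absolute integer $C$ such that $|Q_*|<Ce$ in the unsolvable case. Define a real symmetric rational matrix $S$ by
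$$v^*Sv=C^2e(v)^2-|Q_*|^2.$$
In the solvable case this is negative for some unit gates. In the unsolvable case it is positive for all unit gates.

**Step 3: removing conjugation.** Let $L_j$ be row $j$ of $L$, and put $\gamma=1/(2+2\sum\|L_j\|^2)$. Define a real symmetric matrix $G$ by
$$v^*Gv=|v_0|^2+\sum_{j\ge1}\gamma^j\big(|v_j|^2-|L_jv|^2\big).$$
Since $\gamma^j|L_jv|^2\le\gamma\|L_j\|^2\sum_k\gamma^k|v_k|^2$, we have $G\succeq\frac12\gamma^mI$. Hence $M=G-\eta S\succeq0$ for $\eta=\gamma^m/(2\sum|S_{jk}|)$. For unit gates, $v^*Gv=1$, and so $v^*Mv=1-\eta v^*Sv$.

With a second set of gates $z'$, put
$$\Psi=v(z')^TMv(z)-1.$$
In the solvable case, a suitable $z$ and $z'=\bar z$ give $\Psi>0$. In the unsolvable case, Cauchy–Schwarz gives $|\Psi+1|<1$ for unit gates. By the maximum principle, this extends to gates of modulus at most $1$.

The function $\Psi$ is the output of a circuit. Put $y=Mv(z)$ and compute, for $k=m,\dots,1$,
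$$u_k=z_k'\Big(y_k+\sum_{l>k}L_{lk}u_l\Big).$$
Then $\Psi=y_0+\sum_lL_{l0}u_l-1$.

**Step 4: changing the gates.** Replace each gate by three in series, each of the form $2g-1$. For $g=1/(1+\mathrm i\tau)$ with $\tau>0$, the number $2g-1$ ranges over the open lower unit semicircle. Products of three such numbers cover the unit circle. Since $(2g-1)A=2(gA)-A$, the result is a circuit in the gates $g$. All coefficients have polynomial bit length. ∎

Fix $\varepsilon=1/300$. Rescale the successive signals and the output by small positive rationals. The circuit then takes the form
$$y_0=\varepsilon,\qquad y_j=g_j\sum_{k<j}m_{jk}y_k,\qquad \Psi=\sum_{k\le N}m_{N+1,k}y_k, \tag{8}$$
with $\sum_k|m_{jk}|\le\varepsilon$ for every $j$.

## 7. Reaction networks

We now simulate (8) by reactions. Subtraction is implemented by annihilation, a familiar device in chemical computing [23]. The difficulty is that the kinetics is free, so the subtraction need not be accurate. We arrange that any inaccuracy moves the network away from instability.

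### 7.1. Modules

A *lag* has one species $X$ and an output reaction $X\to\text{products}$. An *inverter* has species $X,X'$, the reaction $X+X'\to\varnothing$, and an output reaction $X'\to\text{products}$.

A module's input is the rate at which output reactions produce its species $X$. Its output is the rate of its output reaction. By choosing the products, we can make each input any nonnegative rational combination of outputs. Multiplying all stoichiometric coefficients by a common denominator does not change the set of Jacobians.

In the linearization, with time dependence $e^{st}$, a lag multiplies its input by $g(s)$ and an inverter multiplies its input by $-h(s)$, where
$$g(s)=\frac a{s+a+\delta},\qquad h(s)=\frac{ac}{(s+a+\delta)(s+b+c+\delta')-ab}.$$
Here $a$ is the derivative, with respect to $X$, of the rate of the non-flow reaction consuming $X$. The numbers $b$ and $c$ are the derivatives of the annihilation and output rates with respect to $X'$. The numbers $\delta,\delta'$ come from the outflows.

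We allow $a,c>0$ and $b,\delta,\delta'\ge0$. There are as many non-flow reactions as species. When all $b,\delta,\delta'$ vanish, the Jacobian is $\Gamma D$ with $D$ an arbitrary positive diagonal matrix.

**Lemma 8.** *Let $h,h'$ be inverter factors at $s=\mathrm i\omega$ with $\omega\ge0$, and put $U=h'/(1+8h')$. Then*
$$|h|\le1,\qquad \operatorname{Re}(-h)\le\tfrac18,\qquad |U|\le\tfrac15,\qquad \operatorname{Re}(hU)\le\tfrac18-\tfrac1{144}|1-h|.$$

*Proof.* Write the denominator of $h$ as $s^2+d_1s+d_0$. Then $d_0\ge ac$ and
$$d_1^2-4d_0=(a+\delta-b-c-\delta')^2+4ab\ge0.$$
So $1/h=x+\mathrm iy$ satisfies $y\ge0$ and $y^2\ge4\omega^2/(ac)\ge4(1-x)$. Therefore
$$x^2+y^2\ge\max\{x^2,(x-2)^2\}\ge\max\{1,-8x\},$$
which gives the first two bounds.

Now write $1/U=8+1/h'=x+\mathrm iy$. Then $y\ge0$ and $y^2\ge4(9-x)$, so
$$x^2+y^2\ge x^2-4x+36\ge\max\{8x,-16x,32\}.$$
We also have $x^2+y^2\ge9(x-y)$. This is immediate unless $0<x<9$. In that range $y\ge\frac23(9-x)$, so $y^2+9y\ge10(9-x)\ge x(9-x)$.

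Writing $U=u_1-\mathrm iu_2$, we conclude that
$$|U|\le\tfrac15,\qquad -\tfrac1{16}\le u_1\le\tfrac18,\qquad u_2\ge0,\qquad (\tfrac18-u_1)+u_2\ge\tfrac1{72}.$$

Write $h=p-\mathrm iq$ with $q\ge0$, so that $\operatorname{Re}(hU)=pu_1-qu_2$. If $p<\frac12$, this is at most $\frac1{16}$, which suffices. Otherwise $p\ge q/2$, and
$$\tfrac18-\operatorname{Re}(hU)=\tfrac{1-p}8+p(\tfrac18-u_1)+qu_2\ge\tfrac{1-p}8+\tfrac q{144}\ge\tfrac{|1-h|}{144}.\qquad∎$$

### 7.2. The network

Take one lag, called the *driver*, with parameters $a_0,\delta_0$. We express all linearized signals as multiples of its output. Write $m_{jk}=m_{jk}^+-m_{jk}^-$ for the decomposition into positive and negative parts, and put $Y_0=\varepsilon$. Add the following modules.

1. An inverter whose input is $1$ plus eight times its own output. Its output is $-U$, where $U=h'/(1+8h')$.
2. An inverter with input $1$ and output $-h''$.
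3. For $0\le j\le N$, an inverter with input $Y_j+(-U)$ and output $O_j=-h_j(Y_j-U)$.
4. For $1\le j\le N$, a lag with input $W_j$ and output $Y_j=g_jW_j$.

Here we define
$$Y_k^-=O_k+(-U)=-Y_k+(1-h_k)(Y_k-U),$$
$$W_j=\sum_{k<j}\big(m_{jk}^+Y_k+m_{jk}^-Y_k^-\big)\qquad(1\le j\le N+1).$$
All these inputs are nonnegative combinations of outputs. So is
$$\Xi=W_{N+1}+\sum_{j=0}^N\big(O_j+Y_j+(-h'')\big).$$

The driver's own output occurs in $\Xi$ with some weight $w\le2\varepsilon$. Remove it, and give the driver the input
$$T=(\Xi-w)/\Lambda,\qquad \Lambda=(N+1)/4-w>0.$$
No species then occurs on both sides of a reaction. Substitution gives
$$\Lambda(T-1)=W_{N+1}+\sum_{j=0}^N\Big(h_jU+(1-h_j)Y_j-h''-\tfrac14\Big). \tag{9}$$

With the driver deleted, the Jacobian is block triangular. Its diagonal blocks have order at most $2$ and characteristic polynomials with positive coefficients, so they are Hurwitz. Thus $T(s)$ is holomorphic on the closed right half-plane, and it vanishes at infinity. By the Schur complement formula, a point $s$ of that half-plane is an eigenvalue of the full Jacobian exactly when
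$$T(s)-1=(s+\delta_0)/a_0. \tag{10}$$

For real $s\ge0$, all factors $g,h$ lie in $[0,1]$, and $0\le U\le\frac19$. For such $s$, and for $s=\mathrm i\omega$ by Lemma 8, we have $|Y_k^-|\le|Y_k|+2|U|$. Induction then gives
$$|W_j|\le\varepsilon,\qquad |Y_j|\le\varepsilon,\qquad |Y_j^-|\le1.$$
For real $s\ge0$, the right side of (9) is therefore at most $\varepsilon+(N+1)(\frac19+\varepsilon-\frac14)<0$. By (10), no Jacobian has an eigenvalue in $[0,\infty)$.

### 7.3. Unsolvable instances

Let $s=\mathrm i\omega$ with $\omega\ge0$. Since $\operatorname{Re}(1/g_j)\ge1$, we have $|2g_j-1|\le1$. Evaluate the circuit (8) at these gates, and put $\Delta=\max_j|1-h_j|$.

We have $|Y_k^-+Y_k|\le\Delta/2$. Since $\varepsilon(\varepsilon\Delta+\Delta/2)\le\varepsilon\Delta$, induction gives
$$|Y_j-y_j|\le\varepsilon\Delta,\qquad |W_{N+1}-\Psi|\le\varepsilon\Delta.$$
Now (9), Lemma 8 and $2\varepsilon<\frac1{144}$ yield
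$$\Lambda\operatorname{Re}(T-1)\le\operatorname{Re}\Psi+\varepsilon\Delta-\big(\tfrac1{144}-\varepsilon\big)\sum_j|1-h_j|\le\operatorname{Re}\Psi<0.$$

By conjugation and the maximum principle, $\operatorname{Re}T<1$ on the closed right half-plane. So (10) has no solution there, and every Jacobian is Hurwitz. This includes all matrices $\Gamma D$, which proves case (b) of Theorem 4.

### 7.4. Solvable instances

First set all $b,\delta,\delta'$ to zero and take $s=\mathrm i$. Tune the lags as in Lemma 7, so that $0<\Psi\le\varepsilon$. Taking $a=c$ in an inverter gives $h=(1+\mathrm i/a)^{-2}$. Choose
$$h'=(1+\mathrm i\sqrt3)^{-2},\qquad h''=(1+\mathrm i\tau)^{-2},\qquad 1\le\tau\le\sqrt3.$$
Then
$$U=\frac18-\frac{\sqrt3}{24}\,\mathrm i,\qquad -h''=\frac{\tau^2-1+2\mathrm i\tau}{(1+\tau^2)^2}.$$

As the remaining inverters are made fast, $h_j\to1$. The right side of (9) then tends, uniformly in $\tau$, to
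$$Z(\tau)=\Psi+(N+1)\big(U-h''-\tfrac14\big).$$
Since $\operatorname{Im}(-h'')\ge\sqrt3/8$, we have $\operatorname{Im}Z>0$ on the whole interval. Moreover,
$$\operatorname{Re}Z(1)=\Psi-\tfrac{N+1}8<0,\qquad \operatorname{Re}Z(\sqrt3)=\Psi>0.$$

Fix sufficiently fast inverters. Now let $s=\sigma+\mathrm i$, and let $\sigma$ and all $b,\delta,\delta'$ be any sufficiently small nonnegative numbers. By continuity, $(T(s)-1)/(s+\delta_0)$ has positive real part for all $\tau\in[1,\sqrt3]$, and its imaginary part changes sign. At some $\tau$ it is therefore a positive real number. Choose $a_0$ to be its reciprocal. By (10), $\sigma+\mathrm i$ is an eigenvalue.

Taking all $b,\delta,\delta'$ zero, with $\sigma=0$ or $\sigma>0$, gives the matrices $D$ and $D'$ in case (a). Taking them and $\sigma$ positive gives an unstable Jacobian of the form (1).

Perturb the outflow derivatives of this Jacobian so that the eigenvalue sums $\lambda_j+\lambda_k$, for $j\le k$, are pairwise distinct. This condition fails only on an algebraic subset of $\delta$-space. The subset is proper, since the condition holds for large generic $\delta$.

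The rightmost eigenvalues are nonreal by Section 7.2, so they now form a single simple conjugate pair. Increase every outflow derivative by their real part. We obtain a Jacobian $J$ of the form (1) with the following property:

> (∗) $J$ has simple eigenvalues $\pm\mathrm i\omega$ with $\omega>0$, and all its other eigenvalues have negative real part.

**Lemma 9.** *A fully open network admits a supercritical Hopf bifurcation if and only if some matrix (1) satisfies (∗).*

*Proof.* Necessity is immediate. For sufficiency, give reaction $j$ the rate $\prod_kx_k^{B_{jk}}$. Give species $k$ the outflow rate
$$(\delta_k+\mu)x_k+\kappa_k\big((x_k-1)^3+1\big).$$
Choose constant inflows that make $(1,\dots,1)$ an equilibrium. For large $\kappa_k$ and small $|\mu|$, the inflows are positive and these rates are general kinetics. The Jacobian at the equilibrium is $J-\mu I$, so the pair crosses the imaginary axis transversally at $\mu=0$.

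Let $q$ and $p$ be right and left eigenvectors for $\mathrm i\omega$, with $p^*q=1$. Take $\kappa_k=\kappa/|q_k|^2$ when $q_k\ne0$, and $\kappa_k=\kappa$ otherwise. The parameter $\kappa$ affects only the cubic terms at the equilibrium. By the standard formula [24], its contribution to the first Lyapunov coefficient is
$$\frac1{2\omega}\operatorname{Re}\sum_k\bar p_k\big(-6\kappa_kq_k|q_k|^2\big)=-\frac{3\kappa}\omega.$$
The coefficient is therefore negative for large $\kappa$. ∎

This proves case (a). Property (∗) says that $J$ is similar to the direct sum of a nonzero skew-symmetric $2\times2$ matrix and a Hurwitz matrix. That is an existential condition, so Lemma 9 also gives membership in $\exists\mathbb R$. Theorem 4 is proved. ∎

### 7.5. Proof of Corollary 5

For (H1) and (H2), apply Theorem 4 with $A=-\Gamma$ and $\mathcal B$ the sign pattern of the identity.

For mass action, write row $k$ of $\Gamma$ as $\Gamma_k^+-\Gamma_k^-$ and consider the S-system
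$$\dot x_k=x_k\big(r_k\,x^{\Gamma_k^+}-r_k'\,x^{\Gamma_k^-}\big).$$
This is a mass-action system with two reactions per species, one creating and one removing a molecule of that species. In logarithmic coordinates, its Jacobian at a positive equilibrium is $D\Gamma$, where $D_{kk}=r_kx^{\Gamma_k^+}$. Every positive diagonal $D$ occurs, on taking $r=r'$ and $x=(1,\dots,1)$. Theorem 4 now gives hardness.

For membership, let $\Sigma$ be the stoichiometric matrix of a mass-action network and $Y$ its matrix of reactant exponents. Its Jacobians at positive equilibria are exactly
$$\Sigma\operatorname{diag}(v)\,Y\operatorname{diag}(x)^{-1},\qquad v,x>0,\quad \Sigma v=0.$$
Both eigenvalue conditions are thus existential. ∎

## References

1. D. Angeli, M. Banaji, C. Pantea, Combinatorial approaches to Hopf bifurcations in systems of interacting elements, *Commun. Math. Sci.* 12 (2014); arXiv:1301.7076.
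2. N. Robertson, P. Seymour, R. Thomas, Permanents, Pfaffian orientations, and even directed circuits, *Ann. of Math.* 150 (1999).
3. K. Arrow, M. McManus, A note on dynamic stability, *Econometrica* 26 (1958).
4. O. Kushel, Unifying matrix stability concepts with a view to applications, *SIAM Rev.* 61 (2019).
5. J. Chen, M. Fan, C. Yu, On D-stability and structured singular values, *Systems Control Lett.* 24 (1995).
6. O. Kushel, R. Pavani, The problem of generalized D-stability in unbounded LMI regions, arXiv:2004.11172.
7. J. Maybee, J. Quirk, Qualitative problems in matrix theory, *SIAM Rev.* 11 (1969).
8. M. Catral, D. Olesky, P. van den Driessche, Allow problems concerning spectral properties of sign pattern matrices: a survey, *Linear Algebra Appl.* 430 (2009).
9. M.-A. Belabbas, Sparse stable systems, *Systems Control Lett.* 62 (2013).
10. D. Poças, G. Ramos, S. Pequito, Graphical stability conditions for sparse matrix spaces: a two-sided gap, arXiv:2611.36120.
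11. N. Vassena, P. Stadler, Unstable cores are the source of instability in chemical reaction networks, *Proc. R. Soc. A* 480 (2024).
12. A. Blokhuis, P. Stadler, N. Vassena, Stoichiometric recipes for periodic oscillations in reaction networks, arXiv:2508.15273.
13. L.-P. Bendeks, D. Kuperberg, Detecting autocatalytic cores: a simple proof of NP-completeness, arXiv:2611.37549.
14. A. Nemirovskii, Several NP-hard problems arising in robust stability analysis, *Math. Control Signals Systems* 6 (1993).
15. Z. Liu, Computational complexity of static output feedback stabilization, arXiv:2610.00390.
16. M. Abrahamsen, A. Adamaszek, T. Miltzow, The art gallery problem is ∃ℝ-complete, *J. ACM* 69 (2022).
17. N. Mnëv, in *Topology and Geometry: Rohlin Seminar*, Lecture Notes in Math. 1346 (1988); P. Shor, Stretchability of pseudolines is NP-hard, *DIMACS Series* 4 (1991). See also J. Matoušek, Intersection graphs of segments and ∃ℝ, arXiv:1406.2636.
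18. G. Jeronimo, D. Perrucci, E. Tsigaridas, On the minimum of a polynomial function on a basic closed semialgebraic set and applications, *SIAM J. Optim.* 23 (2013).
19. J. Hutchinson, On a remarkable class of entire functions, *Trans. Amer. Math. Soc.* 25 (1923).
20. F. Gantmacher, *The Theory of Matrices*, Vol. 2, Chelsea, 1959.
21. A. Bhangale, S. Kopparty, The complexity of computing the minimum rank of a sign pattern matrix, arXiv:1503.04486.
22. M. Schaefer, D. Štefankovič, Fixed points, Nash equilibria, and the existential theory of the reals, *Theory Comput. Syst.* 60 (2017).
23. K. Oishi, E. Klavins, Biomolecular implementation of linear I/O systems, *IET Syst. Biol.* 5 (2011).
24. Yu. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed., Springer, 2004, Chapter 5.
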